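# Existence, extinction and multiplicity of combustion waves in a model with chain branching reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Travelling fronts of the adiabatic two-step chain branching flame model are studied rigorously, at finite activation energy and for arbitrary diffusivities of fuel and radicals. A front is proved to exist for every activation energy below an explicit value. When fuel and heat diffuse equally, this value is the exact flammability limit. Near it the front is unique, and its speed vanishes linearly with a coefficient that is explicit up to one universal constant. For every other fuel diffusivity there are fronts whose speed vanishes quadratically. Two fronts coexist for suitable activation energies whenever the fuel Lewis number exceeds one. Contrary to the picture suggested by computations, the speed can also be multivalued when this Lewis number is below one: three fronts can coexist if the radicals diffuse quickly.

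## 1 Introduction

Premixed combustion waves are most often modelled by a single exothermic reaction. For such models the existence of a travelling front can be proved by topological degree [1]. Real flames, however, depend on radicals, which are multiplied by branching and removed by recombination. When recombination wins, the flame goes out even without heat loss.

The simplest scheme containing this competition is $A+B\to2B$, $B+M\to C+M$. It descends from the Zeldovich–Liñán model and was analysed for large activation energy by Dold [2]. Gubernov, Sidhu and Mercer [3] considered a finite activation energy $\beta$, with equal diffusivities of heat, fuel and radicals. Their computations show a single stable front for $\beta$ below a critical value $\beta_m$, at which the speed falls to zero. A formal expansion gave a linear law for the speed. Its coefficient was found numerically for each recombination rate.

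Unequal diffusivities were later studied numerically in [4, 5, 6]. In [4, 5] the speed was found to be double-valued for fuel Lewis number above one. For fuel Lewis number below one it was found to be single-valued and to vanish quadratically. The radical Lewis number was reported to have only a quantitative effect. Kurdyumov and Fernández-Galisteo [7] gave a formal description of the flame near the flammability limit. We claim no priority for the location of the zero-speed point or for the formal scalings near it, which belong to this line of work. The study [8], known to us only by its title, concerns propagation beyond the flammability limit and may be related to part (iv) of our theorem.

Rigorous results are available for other multi-step schemes. Heinze [9] treated exothermic networks without cycles, and Fife, Hastings and Lu [10] treated reversible chain branching at large activation energy. For the present model we know of no proof of existence at general finite activation energy, of the flammability limit, or of the laws near it.

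In this paper we prove the existence and extinction picture of [3] for every radical diffusivity, and we prove existence below an explicit threshold for every fuel diffusivity. We also show that the single-valued behaviour seen in [4, 5] does not hold in general. No numerical computation is used, and stability is not addressed.

Section 2 introduces the model and derives necessary conditions for a front. Section 3 states the theorem, defines an index that counts fronts, computes it near extinction and continues it to the other parameter values. Section 4 lists what remains open.

## 2 Model

As in [3], the temperature $u$, the fuel concentration $v$ and the radical concentration $w$ satisfy

$$
u_t=u_{xx}+rw,\qquad v_t=\tau_Av_{xx}-\beta vwe^{-1/u},\qquad w_t=\tau_Bw_{xx}+\beta vwe^{-1/u}-r\beta w. \tag{1}
$$

Here $0<r<1$ is the recombination rate, and $\tau_A,\tau_B>0$ are the inverse Lewis numbers of fuel and radicals. We write $a=\tau_A$ and $b=\tau_B$. The letter $K$ denotes positive constants that are locally uniform in $a,b,r,\beta$.

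### 2.1 Travelling wave solution

Consider a wave of speed $\hat c=\sqrt{r\beta}\,c$. Put $\theta=\beta u$ and use $\sqrt{r\beta}\,(x-\hat ct)$ as the new coordinate $x$. Then

$$
\theta''+c\theta'+w=0,\qquad av''+cv'=k(\theta)vw,\qquad bw''+cw'+Fw=0. \tag{2}
$$

Here $k(\theta)=r^{-1}e^{-\beta/\theta}$ for $\theta>0$, $k=0$ otherwise, and $F=vk(\theta)-1$ is the net growth rate of radicals.

A *front* is a solution with $v\ge0$ and $w>0$ that tends to $(0,1,0)$ as $x\to+\infty$ and to some $(\theta_b,\sigma,0)$ as $x\to-\infty$. Translates are identified. A *connection* is defined in the same way, with $c>0$ and a limit $(\theta_1,1-\theta_1,0)$, $\theta_1\ge0$, at $+\infty$.

Put $p=-\theta'$, so that $(e^{cx}p)'=e^{cx}w$. A front with $c\le0$ would have $p<0$, hence $\theta<0$ and $F=-1$. This is impossible, since $F\ge0$ at a maximum of $w$. Thus every front is a connection. In particular, the standing wave suggested in [3] at the extinction point is not a solution of this boundary value problem.

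For a connection,

$$
p=\int_{-\infty}^xe^{-c(x-\xi)}w\,d\xi>0,\qquad av'=\int_{-\infty}^xe^{-c(x-\xi)/a}kvw\,d\xi>0 . \tag{3}
$$

With $T=\theta-p/c$, the first equation of (2) and the integrated sum of all three give

$$
T'=-w/c,\qquad v+av'/c=1-T-w-bw'/c. \tag{4}
$$

Hence $\sigma=1-\theta_b$ and $\int w=\int kvw=c(\theta_b-\theta_1)$. The inequality $v(x)-\sigma\le c^{-1}v(x)\int_{-\infty}^xkw$ shows that $\sigma>0$. From (3) and the Green's function of $1-b\partial^2-c\partial$,

$$
p+v'+w+|w'|\le Kc. \tag{5}
$$

We need two more facts about $F$. First, $F$ cannot be positive on a half-line $(-\infty,x_0]$, since then $bw'+cw<0$ there, which contradicts $w>0$ and $w(-\infty)=0$. Second, for a front the function $we^{cx/2b}$ vanishes at both ends. At its maximum $F\ge c^2/4b$, so $c^2<4b/r$.

Finally let $\kappa=k'/k=\beta/\theta^2$, $h=k/a-\kappa$ and $L=v'/v$. Where $\theta>0$, the function $G=(\log(1+F))'=L-\kappa p$ satisfies

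$$
G'+\Big(\frac ca+L+\kappa p\Big)G=hw+\kappa p\Big[c\Big(1-\frac1a\Big)-\Big(\kappa+\frac2\theta\Big)p\Big]. \tag{6}
$$

This follows from $aL'+aL^2+cL=kw$ and $p'=w-cp$.

### 2.2 Existence of the travelling wave solution

Let $g(\theta)=(1-\theta)k(\theta)-1$, so that $F(-\infty)=g(\theta_b)\le0$. The function $\log(1+g)$ is strictly concave on $(0,1)$. The critical value $\beta_m$ of [3] is the one for which $\max g=0$. For $\beta<\beta_m$, $g$ is positive exactly on an interval $(\theta_-,\theta_+)$, and $g'(\theta_+)=\kappa(\theta_+)-k(\theta_+)<0$.

The function $h$ is increasing and has a single zero $\theta_0$. Put $\varepsilon=g(\theta_0)$ and $\zeta=\beta/\theta_0$. Then $\beta=ar\zeta^2e^\zeta$ and $\varepsilon=e^{-\zeta}/r-1-a\zeta$. Thus $d\varepsilon/d\beta<0$, and $\varepsilon$ vanishes at

$$
\beta_0(a)=\frac{a\zeta^2}{1+a\zeta},\qquad\text{where}\quad r(1+a\zeta)e^{\zeta}=1. \tag{7}
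$$

At $\beta_0$ we have $g'(\theta_0)=(1-a)\kappa(\theta_0)$. Hence $\beta_0(1)=\beta_m$, and $\beta_0(a)<\beta_m$ for $a\ne1$.

Call $(a,\beta)$ *admissible* if $0<\beta<\beta_0(a)$, or if $a<1$ and $\beta=\beta_0(a)$. In that case $\theta_-\le\theta_0<\theta_+$.

**Lemma 1.** (a) If $a\ge1$, then $g(\theta)>0$ at some point of every connection.

(b) If $(a,\beta)$ is admissible, every connection satisfies $\theta_1<\theta_+<\theta_b$.

*Proof.* Let $y=1-\theta$, and let $z$ solve $az''+cz'=w$ with $z(-\infty)=\sigma$. Then $z'>0$, and (2) gives

$$
az'+cz=y'+cy,\qquad f:=z-v=bz''+cz'. \tag{8}
$$

Applying $\partial+c$ to $y-z$ and to $y-az$ gives $(a-1)z'$ and $c(1-a)z$ respectively. Therefore

$$
z\le y\le az+(1-a)\sigma\quad(a\ge1),\qquad az+(1-a)\sigma\le y\le z\quad(a\le1). \tag{9}
$$

(a) The function $f$ vanishes at $\pm\infty$, has positive integral and satisfies $af''+cf'=-Fw$. At its positive maximum, $F\ge0$ and $v<z\le y$. Hence $g(\theta)>0$ there.

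(b) We first show that $\theta_b>\theta_-$. For $a\ge1$ this follows from (a). If $a<1$ and $\theta_b\le\theta_0$, the right side of (6) is negative. Then $F$ decreases from $g(\theta_b)\le0$, and $w$ has no maximum. So $\theta_b>\theta_-$, and $g(\theta_b)\le0$ gives $\theta_b\ge\theta_+$.

Suppose $\theta_b=\theta_+$. As $x\to-\infty$ we have $F\to0$, so the Riccati equation for $w'/w$ shows that it tends to $0$ or $-c/b$. The latter is incompatible with $w\to0$. By (3), $G/p\to k(\theta_+)-\kappa(\theta_+)>0$. Thus $F>0$ on a half-line, which was excluded.

It remains to show $\theta_1<\theta_+$. For $a\ge1$ this again follows from (a). Let $a<1$ and suppose $\theta_1\ge\theta_+$. Dividing the fuel equation by $v$ and integrating, we obtain

$$
0<c\int_{\theta_1}^{\theta_b}\Big(\frac1{1-\theta}-k\Big)d\theta=\int k'(\theta)p^2\,dx-a\int L^2\,dx. \tag{10}
$$

Let $j=(1-\theta)\kappa$, a decreasing function, and $y_\pm=1-\theta_\pm$. The equality $g(\theta_-)=g(\theta_+)$ says that the logarithmic mean of $y_\pm$ is $\theta_-\theta_+/\beta$. It exceeds the geometric mean, so $j(\theta_-)j(\theta_+)\le1$. Also $j(\theta_-)\ge j(\theta_0)=(1+\varepsilon)/a\ge1/a$. Hence $j\le a$ and $k'\le a/y^2$ on $[\theta_+,1)$.

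Put $A=y'/y$ and $B=z'/z$. We contradict (10) by proving $\int A^2\le\int B^2\le\int L^2$.

By (8), $N=v/z$ equals $N_0(B)-bB'$, where $N_0(B)=1-cB-bB^2$. At the maximum of $B$ we have $N_0(B)=N>0$, so $N_0(B)>0$ everywhere. Since $L=B+(\log N)'$,

$$
\int(L^2-B^2)\ge-2\int B'\log N\ge-2\int B'\log N_0(B)=0 .
$$

Next let $n=z/y$. Then $n'/n=B-A$ and $n(c+aB)=c+A$, and $1-an\ge(1-a)\sigma$ by (9). The quantity $\bar A=c(n-1)/(1-an)$ satisfies $(1-an)(A-\bar A)=an(B-A)$. Therefore

$$
B^2-A^2\ge2A(B-A)\ge2\bar A\,n'/n .
$$

The last term is an exact derivative, and $n(\pm\infty)=1$. Its integral is therefore zero. ∎

## 3 Travelling front solution

The behaviour at extinction is governed by a problem without parameters:

$$
Y''=-W,\quad W''+\big(1-\tfrac12Y^2\big)W=0,\quad W>0,\quad W(\pm\infty)=0,\quad \sqrt2<Y(-\infty)<\infty. \tag{11}
$$

Lemma 3 shows that it has exactly one solution up to translation. Put $P_*=\int W$ and $Y_*=Y(-\infty)$.

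**Theorem.** Let $0<r<1$ and $\tau_A,\tau_B>0$, and let $\beta_0=\beta_0(\tau_A)$ and $\zeta$ be given by (7).

**(i)** A front exists for every $0<\beta<\beta_0$. If $\tau_A\ge1$, there is none for $\beta\ge\beta_m$.

**(ii)** If $\tau_A=1$, a front therefore exists if and only if $\beta<\beta_m$. It is unique for $\beta$ close to $\beta_m$, and as $\beta\uparrow\beta_m$,

$$
\hat c\sim P_*\sqrt{\frac{r(\zeta+1)}{\tau_B\,\zeta(\zeta+2)}}\;(\beta_m-\beta),\qquad \frac1{1+\zeta}-\sigma\sim Y_*\sqrt{\frac{\beta_m-\beta}{(\zeta+1)(\zeta+2)}}. \tag{12}
$$

**(iii)** Let $\tau_A\ne1$. For all $\beta$ close to $\beta_0$ with $(\tau_A-1)(\beta_0-\beta)>0$, there is a front whose speed lies between two fixed positive multiples of $(\beta-\beta_0)^2$.

**(iv)** If $\tau_A<1$, there are at least two fronts for all $\beta$ slightly above $\beta_0$. If $\tau_A$ is large enough in terms of $r$, and $\tau_B$ is large enough in terms of $r$ and $\tau_A$, there are at least three fronts for all $\beta$ slightly below $\beta_0$, and at least one for all $\beta$ slightly above. In both cases the speed is multivalued.

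The nonexistence statement is Lemma 1(a). The rest of this section proves the other claims.

### 3.1 Counting the fronts

Fix $r$ and $b$. Let $\theta_c\in(0,1)$ satisfy $k(\theta_c)\le1/4$ for all $\beta$ under consideration.

**Lemma 2.** Let $(a,\beta)$ range over a compact set of admissible values. Then the quadruples $(c,\theta_b,a,\beta)$ of fronts form a compact subset of $\{c>0,\ \theta_+<\theta_b<1\}$.

*Proof.* Take a sequence of fronts with convergent parameters. The speeds are bounded.

*Step 1: $c$ does not tend to zero.* Suppose it does. By (5), $|F'|\le Kc$. Since $w$ has no zeros, Sturm's comparison theorem on intervals of length $c^{-1/3}$ gives $\sup F\le Kc^{2/3}$.

We claim that $g(\theta_b)\to0$. Otherwise $g(\theta_b)\le-2\gamma<0$ along a subsequence. Let $x_0$ be the first point where $F=-\gamma$. To its left, $w\le Kc\,e^{\mu(x-x_0)}$ with a fixed $\mu>0$. By (3), $\theta$ and $v$ change by $O(c)$ on that half-line. So does $F$, a contradiction. Hence $\theta_b\to\theta_+$.

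By (5) and (8), $v=z+O(c)$. With $\bar a=\max(a,1)$, (9) then gives

$$
1+F\ge\big(\sigma+(\theta_b-\theta)/\bar a\big)k(\theta)-O(c).
$$

In the limit the right side equals $1$ at $\theta_+$. Its derivative there is $\kappa-k/\bar a$, which is negative because $g'(\theta_+)<0$ and $\theta_+>\theta_0$. So $\sup F$ stays above a positive constant, a contradiction.

*Step 2: passage to the limit.* Translate so that $\theta(0)=\theta_c$. For $x\ge0$ we have $F\le-3/4$, so $w$ decays exponentially, uniformly along the sequence. By (4), $(\theta,v)$ tends uniformly to $(0,1)$. A subsequence therefore converges locally to a front. This conclusion uses only that $c$ stays away from zero.

The limit has a burnt temperature $\bar\theta>\theta_+$. If $w_n(x_n)$ stayed away from zero at points $x_n\to-\infty$, translation would give a connection with $\theta_1\ge\bar\theta$, contrary to Lemma 1. So $w_n$ is uniformly small on $(-\infty,-R]$ for large $R$ and $n$. By (2)–(4), so are $p$, $v'$, $w'$ and $v-y$. Hence $F$ is uniformly negative there, $w$ decays uniformly exponentially, and $\theta_b\to\bar\theta$. ∎

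We now define an index. For $c>0$, $0<\theta_b<1$ and $g(\theta_b)<0$, the burnt state has exactly one positive eigenvalue. Call the half of its unstable manifold on which $w$ is initially positive a *shot*. Shots depend smoothly on all parameters and satisfy (3) and (4) while $w>0$. Every front with $g(\theta_b)<0$ is a shot.

Call $x_1$ a *cut point* of a shot if $w>0$ up to $x_1$ and, for some $\gamma\in(0,\frac12)$, the following hold at $x_1$:

$$
w'<0,\quad F<-\gamma,\quad |T|+\frac{b|w'|}{\gamma c}<\frac{\theta_c}2,\quad\text{and either }\theta<\theta_c\text{, or }\theta<\theta_0\text{ and }G<0. \tag{13}
$$

*Beyond a cut point, $F<-\gamma$ persists as long as $w>0>w'$.* Indeed, while it holds we have $bw''\ge\gamma w$. So $|w'|$ decreases and $\gamma\int_{x_1}^xw\le b|w'(x_1)|$. By (4), $|T|<\theta_c/2$ and $v<2$. Where $\theta\le\theta_c$ this gives $F<-1/2$. Where $\theta_c\le\theta<\theta_0$ we have $p=c(\theta-T)>c\theta/2$. The right side of (6) is then negative, so $G$ stays negative and $F$ decreases.

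After the cut point there are three possibilities:

- type $-$: $w$ vanishes before $w'$ does;
- type $+$: $w'$ vanishes before $w$ does;
- type $0$: neither ever vanishes.

The first two are open conditions, because the crossings are transversal. For type $0$ we have $w\le w(x_1)e^{-\sqrt{\gamma/b}\,(x-x_1)}$. Hence $T(\infty)$ is continuous on the set of type $0$, and such a shot is a front exactly when $T(\infty)=0$. Conversely, a front is of type $0$. Along it $T$ decreases to $0$ and $v<1$, so the argument above keeps $F<0$ on all of $[x_1,\infty)$.

We take $x_1$ to be the point where $\theta$ reaches a prescribed level. Near a compact set of fronts every sufficiently low positive level gives a cut point, and any two valid levels give the same types.

Let $M_1$ be the distance to the set of type $0$, taken with the sign of the type. Let $M_2$ be a continuous extension of $T(\infty)$ from that set. The zeros of the continuous map $M=(M_1,M_2)$ are exactly the fronts. The *index* of an isolated compact set of fronts is the Brouwer degree, modulo 2, of $M$ as a function of $(c,\theta_b)$ near that set.

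By linear homotopy the index does not depend on the choices made. It is additive and invariant under continuation. The Poincaré–Miranda argument gives the following rule.

**(R)** Suppose two opposite sides of a rectangle have types $+$ and $-$. Suppose also that $T(\infty)$ is positive at the points of type $0$ on a third side, and negative at those on the fourth. Then the index of the fronts inside is odd.

### 3.2 Route to extinction

Let $\alpha=h'(\theta_0)=\zeta(\zeta+2)/\theta_0^2$ and $\lambda=\sqrt{b/\alpha}$. For small $\delta>0$ put

$$
X=\delta x,\quad\theta=\theta_0+\delta\lambda Y,\quad p=\delta^2\lambda\Pi,\quad w=\delta^3\lambda W,\quad F=b\delta^2\Phi,\quad G=b\delta^3\Gamma,\quad c=\delta^2C,
$$

where $C=\lambda P/\theta_0$. Equations (2) and (6) become

$$
\begin{gathered}
Y'=-\Pi,\qquad \Pi'=W-\delta C\Pi,\qquad W''+\delta CW'/b+\Phi W=0,\\
\Phi'=(1+b\delta^2\Phi)\Gamma,\qquad \Gamma'=YW-\Pi^2+\chi P\Pi+O(\delta).
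\end{gathered} \tag{14}
$$

The system is smooth up to $\delta=0$, and

$$
\chi=\frac{1-1/a}{\zeta+2}<\frac12 .
$$

Shots are labelled by $P$ and the burnt values $Y_b$ and $\Phi_b<0$. They depend smoothly on these and on $\delta\ge0$, because the positive eigenvalue stays separated from the others.

At $\delta=0$, with $\eta=Y_b-Y$, we obtain

$$
\eta'=\Pi,\quad \Pi'=W,\qquad W''+\Phi W=0,\qquad \Phi'=(Y_b-\eta)\Pi+\chi P\eta. \tag{15}
$$

With $\gamma=b\delta^2\tilde\gamma$, condition (13) has a regular limit, in which $T=\theta_0(1-\Pi/P)$. The persistence argument still holds, since $\Phi''=YW-\Pi^2+\chi P\Pi<0$ when $Y<0$ and $\Pi>P/2$. The types, the quantity $T(\infty)=\theta_b-\theta_0P^{-1}\int W$ and the index therefore extend to $\delta=0$.

The zeros of $M$ at $\delta=0$ are the shots with $W>0$ and $\int W=P$. We call them *inner flames*. On an inner flame $\Phi'\to-\infty$, so all large $X$ are cut points. System (15) is invariant under $Y\mapsto\ell Y(\ell X)$, $W\mapsto\ell^3W(\ell X)$, $\Phi\mapsto\ell^2\Phi(\ell X)$, $P\mapsto\ell^2P$. We use this to normalise a positive $Y_b$ to $1$.

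Call an inner flame *unimodal* if $\Phi$ first increases and then decreases. For $q=W'/W$ we have $q'=-q^2-\Phi$, and

$$
W^2q'=-\int_{-\infty}^XW^2\Phi'=\int_X^\infty W^2\Phi' .
$$

So on a unimodal flame $q'<0$, and $W$ is log-concave. Its integrals $\Pi$ and $\eta$ are then log-concave too [11], so $\eta/\Pi$ is nondecreasing. Also $s=W/\Pi>q$.

**Lemma 3.** For $\chi=0$ and $Y_b=1$ there is exactly one inner flame. Nearby shots with smaller $\Phi_b$ have type $+$, and those with larger $\Phi_b$ have type $-$. Moreover, suppose

$$
\varphi''+\psi=0,\qquad\psi''+\Phi\psi-YW\varphi=0, \tag{16}
$$

with $\varphi'(-\infty)=0$ and $\psi$ exponentially small at both ends. Then $(\varphi,\psi)$ is a multiple of $(Y',W')$.

*Proof.* Here $\Phi=\Phi_b+\eta-\eta^2/2=E-Y^2/2$ for a constant $E$. So every inner flame is unimodal, and the shot does not depend on $P$.

*Existence.* Consider two sets of values of $\Phi_b<0$. In the first, $W$ has a zero. In the second, $W$ stays positive up to a point with $\eta>1$, $\Phi<0$ and $W'>0$, and so increases afterwards. These sets are open and disjoint, and the second contains $-1/2$.

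For $\Phi_b=-\mu^2$, scale $\eta=\mu^2\hat\eta$ and $X=\hat X/\mu$. The potential becomes $-1+\hat\eta-\mu^2\hat\eta^2/2$. At $\mu=0$ it would tend to $+\infty$ if $W$ stayed positive, so $W$ has a zero. The first set therefore contains all small $|\Phi_b|$. Some value lies in neither set, and for it $W$ is positive and decays.

*Uniqueness.* With $\eta$ as the independent variable,

$$
\Pi_\eta=s,\qquad \Pi s_\eta=s(q-s),\qquad\Pi q_\eta=-q^2-\Phi, \tag{17}
$$

and $\Pi/\eta$, $s$, $q$ all tend to $\sqrt{-\Phi_b}$ as $\eta\to0$. Let subscript 1 denote a flame and subscript 2 a shot with smaller $\Phi_b$. Initially $\Pi_2>\Pi_1$, $s_2>s_1$ and $q_2>q_1$.

These inequalities persist. The first cannot fail before the second. At a first contact of $s$ or of $q$, the signs $q_1-s_1<0$ and $q_1^2+\Phi_1>0$ in (17) make the derivative for shot 2 strictly larger, which is impossible. In the same way, all three inequalities are reversed for larger $\Phi_b$, as long as $W_2>0$.

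Suppose shot 2 were also a flame. For large $\eta$ we would have $q_2<0$ and $q_1<-1$, and (17) gives

$$
\Pi_2(q_2-q_1)_\eta\ge q_1^2-q_2^2\ge q_2-q_1 .
$$

As $\Pi_2$ is bounded, $|q_1|$ grows exponentially in $\eta$, while $\Phi_1=O(\eta^2)$. Then $q_1'\le-q_1^2/2$ eventually, and $q_1$ blows up at finite $X$. This contradiction proves uniqueness. The ordering then determines the types.

*Nondegeneracy.* Add a term $E_1W$, with $E_1$ constant, to the second equation in (16). The triples $(\varphi,\psi,E_1)$ with $\varphi'$ and $\psi$ exponentially small at $-\infty$ form a space of dimension at most three.

One such triple is the variation of the shot under $-\partial/\partial\Phi_b$. Denote this derivative at fixed $\eta$ by a dot. The ordering gives $\dot\Pi\ge0$ and $\dot q\ge0$, and (17) gives

$$
(W^2\dot q)'=W^2(1-q'\dot\Pi/\Pi)>0 .
$$

On the other hand, $W^2\dot q=W\psi'-W'\psi+W^2q'\varphi/\Pi$. This would tend to zero if $\psi$ decayed exponentially at $+\infty$.

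So the triples that decay at both ends form a space of dimension at most two. It contains translation, with $E_1=0$, and scaling, with $E_1=2E>0$. The claim follows. ∎

After scaling to $E=1$, this gives the unique solution of (11). By (R), applied in the plane $(\Phi_b,P)$, the flame has odd index.

**Lemma 4.** Let $Y_b=1$, and let $\chi$ range over a compact subset of $(-\infty,\frac12)$. The unimodal flames form a compact set of triples $(\Phi_b,P,\chi)$ with $\Phi_b<0<P$. This set is relatively open among all inner flames. Consequently its index is odd for every $\chi<\frac12$.

*Proof.* *Openness.* Put $D=\Phi'/\Pi=1-\eta+\chi P\eta/\Pi$. For $\chi\ge0$, $D$ is positive while $\Pi\le\chi P$ and decreases afterwards, so every flame is unimodal. For $\chi\le0$, a unimodal flame has $D'\le-\Pi<0$. Thus $D(-\infty)>0$ and $D$ has one simple zero. Since $D<0$ for $\eta>1$, this persists for nearby flames.

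*Compactness.* Take a sequence of unimodal flames with convergent $\chi$. Let $\ell$ be the standard deviation of the density $W/P$. Rescale $X$ and $W$ so that $W$ is a probability density with mean $0$ and variance $1$. Such log-concave densities are bounded by $Ke^{-|X|/K}$ and form a compact set in $L^1$ [11]. We pass to a convergent subsequence.

Write $m$ and $\eta$ for the first and second integrals of the rescaled $W$ from $-\infty$. With $\Phi$ multiplied by $\ell^2$, (15) reads

$$
W''+\Phi W=0,\qquad\Phi'=A_1m+A_2(\chi-m)\eta,\qquad A_1=P\ell^3,\quad A_2=P^2\ell^4 .
$$

Regard $W$ and $\eta$ as functions of $m\in(0,1)$. The function $W$ is concave, because $dW/dm=q$. So $W/(1-m)$ and $d\eta/dm=m/W$ are nondecreasing. Hence $W\eta/(m(1-m))$ is nondecreasing, and

$$
\int W^2\eta\,(m-\tfrac12)\,dX=\int_0^1W\eta\,(m-\tfrac12)\,dm\ge0 .
$$

The identity $\int W^2\Phi'=0$ now gives

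$$
(\tfrac12-\chi)\int W^2\eta\le\frac{A_1}{A_2}\int W^2m\le(1-\chi)\int W^2\eta .
$$

So $A_1/A_2$ tends, along a subsequence, to some $\bar A>0$. The identity $\int\Phi W=0$ fixes the additive constant in $\Phi$, and so $\Phi/A_2$ converges locally uniformly.

If $A_2\to0$, the limit density satisfies $W''=0$ on $\mathbb R$, which is impossible. If $A_2\to\infty$, the limit of $\Phi/A_2$ vanishes on the interval where the limit density is positive. There $\bar A-\eta+\chi\eta/m=0$. For $\chi\ge0$ the left side is positive near the left end of the interval, and for $\chi\le0$ it is strictly decreasing. This is again impossible.

Hence $A_1$ and $A_2$, and so $P$ and $\ell$, have positive finite limits along a subsequence. The limit solves (15) and is unimodal and log-concave. Finally, $\Phi_b=-q(-\infty)^2<0$. The last assertion follows by continuation from $\chi=0$. ∎

**Proof of (iii).** Put $Y_b=1$ and determine $\delta$ from $(\beta,\Phi_b)$ by

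$$
g(\theta_0+\delta\lambda)=b\delta^2\Phi_b .
$$

At $\beta_0$ we have $g'(\theta_0)=(1-a)\kappa\ne0$. The implicit function theorem gives $\delta\sim\varepsilon/((a-1)\kappa\lambda)$, which is positive on the stated side of $\beta_0$. For such $\beta$, the map $(\Phi_b,P)\mapsto(c,\theta_b)$ is a homeomorphism onto its image.

By Lemma 4, a fixed isolating neighbourhood of the unimodal flames contains a set of fronts of odd index when $\beta$ is close to $\beta_0$. We call these the *slow fronts*. Their speeds are $c=\delta^2\lambda P/\theta_0$, with $P$ bounded above and away from zero. ∎

**Proof of (ii).** Let $a=1$ and $\beta\uparrow\beta_m$. Take $\delta=\sqrt{\varepsilon/b}$. Since $g'(\theta_0)=k(\theta_0)\varepsilon$ and $g''(\theta_0)=-\alpha+o(1)$,

$$
\frac{g(\theta_0+\delta\lambda Y)}{b\delta^2}\to1-\frac{Y^2}2\ \text{ locally uniformly},\qquad g(\theta)\le K\varepsilon-\frac{(\theta-\theta_0)^2}K\ \text{ on }[0,1]. \tag{18}
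$$

Use $(Y_b,P)$ as shooting parameters. Then $\Phi_b\to1-Y_b^2/2$, and $\Phi_b/Y_b^2$ is monotone in $Y_b$ in the limit. By Lemma 3 and (R), a small rectangle around $(Y_*,P_*)$ contains fronts of odd index for $\beta$ near $\beta_m$. We show that it contains all fronts, and that there is only one.

*Step 1: $c\le K\varepsilon$.* First, $c\to0$, since otherwise Step 2 of Lemma 2 would give a front at $\beta_m$. For $a=1$ we have $z=y$, so (8) gives

$$
F=g(\theta)-k(\theta)\big(bw+(1-b)cp\big). \tag{19}
$$

With $d^2=\varepsilon+c^2$, this implies $F\le Kd^2-(\theta-\theta_0)^2/K$. The identities $\int Fw=0$ and $b\int w'^2=\int Fw^2$ yield

$$
\int_0^{\theta_b}(\theta-\theta_0)^2\,dT\le Kd^2,\qquad\|w\|_\infty^2\le\|w\|_2\|w'\|_2\le Kd\,\|w\|_2^2\le Kdc\,\|w\|_\infty .
$$

Now $\theta$ is a monotone function of $T$, and $\theta_b>\theta_0$. So $|\theta-\theta_0|\le Kd$ for $\theta_0/4\le T\le\theta_0/2$. On this interval,

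$$
\frac{d\theta}{dT}=\frac{c^2(\theta-T)}{w}\ge\frac c{Kd} .
$$

Hence $c\le Kd^2$, and therefore $c\le K\varepsilon$.

*Step 2: convergence.* By Step 1, $P$, $\Pi$ and $W$ are bounded. By (19), $\Phi=g(\theta)/(b\delta^2)+O(\delta)$ on the whole line. Translate so that $Y(0)=0$. Along a subsequence, $(Y,W)$ converges locally to a solution of the equations in (11), with $Y$ nonincreasing and $W\ge0$ integrable.

The limit $Y$ is not identically zero. Otherwise $\Phi$ would be close to $1$ on long intervals, and the approximating $W$ would have zeros. Next, $Y(-\infty)>\sqrt2$. Otherwise $W$ would be concave, nonnegative and integrable on $(-\infty,0]$. Then $W\equiv0$, and $Y$ would be linear and bounded on the left, so $Y\equiv0$. By concavity, $Y(+\infty)=-\infty$.

Since $Y$ is monotone and $g$ has a single maximum, there are $R,\gamma>0$ such that $\Phi\le-2\gamma^2$ for $|X|\ge R$, uniformly along the sequence. Therefore $W\le Ke^{-\gamma|X|}$ uniformly. It follows that $Y_b$ and $\int W$ converge and that the limit solves (11). Since $P\theta_b=\theta_0\int W$, we obtain $(Y_b,P)\to(Y_*,P_*)$.

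At $\beta_m$ we have $\theta_0=\zeta/(1+\zeta)$ and $d\varepsilon/d\beta=-1/\theta_0$. Substituting into $\hat c=\sqrt{r\beta}\,\delta^2\lambda P/\theta_0$ and $\sigma=1-\theta_0-\delta\lambda Y_b$ gives (12).

*Step 3: uniqueness.* Suppose two different fronts exist along a sequence $\beta\uparrow\beta_m$, both normalised by $Y(0)=0$. Let $\varphi,\psi,\rho$ be the differences of $Y,W,P$, and let $S=\sup e^{\gamma|X|/2}|\psi|$. The equation for $\Pi$ gives

$$
|\varphi'|\le K(S+|\rho|)\ \text{ on }\mathbb R,\qquad|\varphi'|\le K(S+\delta|\rho|)e^{\gamma X/2}\ \text{ for }X\le0 .
$$

The relation $P\theta_b=\theta_0\int W$ then gives $|\rho|\le KS$. So $S>0$, and we divide the differences by $S$.

By (19), $\Phi$ is a function of $(Y,W,\Pi,P)$. Its $Y$-derivative is $O(1+|Y|)$, and its other derivatives are $O(\delta)$. Hence

$$
\psi''+\delta C_1\psi'/b+\Phi_1\psi=O\big((1+X^2)e^{-\gamma|X|}\big).
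$$

The maximum principle on $|X|\ge R$ gives $|\psi|\le Ke^{-3\gamma|X|/4}$. The supremum defining $S$ is thus attained in a fixed bounded interval. A subsequence converges to a nonzero solution of (16) with $\varphi(0)=0$ and $\varphi'(-\infty)=0$. Since $Y'(0)\ne0$, this contradicts Lemma 3. ∎

The equivalence in (ii) follows from (i), which we prove next.

### 3.3 Continuation and multiplicity

**Proof of (i).** The admissible set is path-connected. By Lemma 2, the index of the set of all fronts is constant on it. We have just shown that this index is odd for $a=1$ and $\beta$ near $\beta_m$. It is therefore odd for all admissible parameters, and a front exists. ∎

**Proof of (iv) for $a<1$.** The value $\beta_0$ is admissible, so the fronts at $\beta_0$ form a compact set of odd index. This index persists for $\beta$ slightly above $\beta_0$ and gives a front whose speed stays away from zero. The slow fronts of (iii) give a second one. ∎

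**Proof of (iv) for large $a$ and $b$.** Now put $X=x/\sqrt b$, $C=c/\sqrt b$ and $\nu=1/b$. Then (2) becomes

$$
\nu\theta_{XX}+C\theta_X+w=0,\qquad a\nu v_{XX}+Cv_X=kvw,\qquad w_{XX}+Cw_X+Fw=0 .
$$

The fast variables $\theta_X$ and $v_X$ are attracted exponentially to $-w/C$ and $kvw/C$. By Fenichel's theorem [12], compact parts of this manifold persist for small $\nu$, with a flow depending smoothly on $\nu$. The persisting manifold contains the burnt states and their shots. Condition (13), with the alternative $\theta<\theta_c$, is regular at $\nu=0$, because $b|w'|/c=|w_X|/C$ and $T=\theta+\nu\theta_X/C$. So the index extends to $\nu=0$.

At $\nu=0$ we have $w=-C\theta_X$ and $dv/d\theta=-kv$. Put $J(\theta)=\int_0^\theta k$ and $\Theta=(1-\theta)e^J$. Then $\Theta'=e^Jg$, and (4) reduces to a scalar equation that does not contain $a$:

$$
\theta_{XX}+C\theta_X+e^{-J(\theta)}\big(\Theta(\theta)-\Theta(\theta_b)\big)=0. \tag{20}
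$$

As $\beta\to0$, the function $f_0=e^{-J}(\Theta-1)$ tends uniformly on $[0,1]$ to $1-\theta-e^{-\theta/r}$. This limit is positive between $0$ and its other zero. Combining this with the sign of $\Theta'$, we find $\bar\beta(r)>0$ with the following property. For $\beta<\bar\beta$, the function $f_0$ has exactly three zeros in $[0,1]$, all simple. The smallest is $0$, the largest is some $\theta_N>\theta_+$, and $\int_0^{\theta_N}f_0>0$.

For $\theta_b=\theta_N$, equation (20) is therefore bistable, and it has a unique monotone front, of speed $C_N>0$ [13]. In the phase plane the shots from $\theta_N$ are strictly ordered in $C$. For $C$ slightly below $C_N$ the shot passes $\theta=0$ and has type $+$. For $C$ slightly above, $\theta_X$ vanishes first and the type is $-$.

For two fixed such speeds, these types persist when $\theta_b$ is close to $\theta_N$. A shot of type $0$ ends at a value $T(\infty)=\theta_1<\theta_-$ with $\Theta(\theta_1)=\Theta(\theta_b)$. So $\theta_1$ has the sign of $\theta_b-\theta_N$. By (R), a small rectangle around $(C_N,\theta_N)$ has odd index.

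By (7), $\beta_0(a)\to0$ as $a\to\infty$. Choose $a>1$ so large that $\beta_0(a)<\bar\beta$. For all sufficiently large $b$, the rectangle contains a set of fronts of odd index at $\beta=\beta_0(a)$. With $b$ fixed, the same holds for all nearby $\beta$. These *fast fronts* exist on both sides of $\beta_0$, and their speeds stay away from zero.

For $\beta$ slightly below $\beta_0$, the slow fronts and the fast fronts form disjoint sets, each of odd index. The index of all fronts is also odd. There must therefore be a third front outside both sets. ∎

## 4 Conclusions and discussions

For unit fuel Lewis number, the value $\beta_m$ found in [3] is the exact flammability limit, whatever the diffusivity of the radicals. Near this limit the front is unique. The coefficients that were computed in [3] separately for each $r$ are given by (12) in terms of two universal numbers, $P_*$ and $Y_*$. The radical diffusivity enters at leading order only through the factor $\tau_B^{-1/2}$ in the speed.

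For other fuel Lewis numbers, fronts exist for all $\beta<\beta_0(\tau_A)$, and by Lemma 2 their speed cannot approach zero inside this range. The value $\beta_0$ need not be the flammability limit. Fronts survive beyond it whenever $\tau_A<1$. They also survive beyond it for large $\tau_A$ if the radicals diffuse quickly enough, so the radical Lewis number can change the number of fronts.

Several questions remain open. We have not proved uniqueness for $\tau_A=1$ away from extinction, nor the stability observed numerically in [3]. For $\tau_A\ne1$ we have not located the true flammability limit. An exact coefficient in the quadratic law would follow from uniqueness of the unimodal inner flame for $\chi\ne0$.

## References

1. H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, *SIAM J. Math. Anal.* 16 (1985), 1207–1242.
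2. J. W. Dold, Premixed flames modelled with thermally sensitive intermediate branching kinetics, *Combust. Theory Model.* 11 (2007), 909–948.
3. V. V. Gubernov, H. S. Sidhu and G. N. Mercer, Combustion waves in a model with chain branching reaction and their stability, arXiv:0705.2761.
4. V. V. Gubernov et al., The effect of Lewis number variation on combustion waves in a model with chain-branching reaction, *J. Math. Chem.* 44 (2008), 816–830.
5. V. V. Gubernov et al., Pulsating instabilities of combustion waves in a chain-branching reaction model, *Int. J. Bifurcation Chaos* 19 (2009), 873–887.
6. G. J. Sharpe, Thermal-diffusion instability of premixed flames for a simple chain-branching chemistry model with finite activation energy, *SIAM J. Appl. Math.* 70 (2009), 866–884.
7. V. N. Kurdyumov and D. Fernández-Galisteo, Asymptotic structure of premixed flames for a simple chain-branching chemistry model with finite activation energy near the flammability limit, *Combust. Flame* 159 (2012), 3110–3118.
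8. A new propagation regime below the flammability limit for flames governed by two-step chain-branching kinetics: numerical solutions and asymptotic analysis; cited in P. Rajamanickam and A. D. Weiss, arXiv:2611.26021.
9. S. Heinze, Traveling waves in combustion processes with complex chemical networks, *Trans. Amer. Math. Soc.* 304 (1987), 405–416.
10. P. C. Fife, S. P. Hastings and C. Lu, *Asymptotic Anal.* 5 (1991), 1–26.
11. A. Saumard and J. A. Wellner, Log-concavity and strong log-concavity: a review, *Stat. Surv.* 8 (2014), 45–114.
12. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979), 53–98.
13. P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977), 335–361.
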